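\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{TourThm}{Theorem \ref{thm:tournaments}}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tournaments and realizations of a rigid graph]{Tournaments and the complexity of counting realizations of a rigid graph}
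\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is $\sP$-complete to count the complex realizations in the plane of a minimally rigid graph with generic edge lengths. Unless $\mathrm{P}=\mathrm{NP}$, this gives a negative answer to the question of Jackson and Owen whether that number can be determined efficiently. Hardness also holds for the maximum number of real realizations, on the sphere, in every dimension $d\ge 2$, and for the cross-ratio degrees of $\Mbar_{0,n}$. Under the counting exponential time hypothesis, none of these numbers can be computed in subexponential time.

The proof rests on an exact formula. For a family of graphs made of hinged rigid bodies, we enumerate the realizations by knockout tournaments among the bodies, and we show that all of them can be real.
\end{abstract}

\maketitle

\section{Introduction}

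In this paper, we determine the computational complexity of the \emph{realization number} of a \emph{Laman graph}. A Laman graph has $n$ vertices and $2n-3$ edges, and any $k\ge2$ of its vertices span at most $2k-3$ edges. These are the minimally rigid graphs in the plane \cite{Laman,PG}. If the edges of such a graph $G$ are given generic lengths, then $G$ has finitely many realizations up to isometry. The number $c(G)$ of complex realizations does not depend on the lengths, and it bounds the largest possible number $r(G)$ of real ones.

Jackson and Owen \cite{JO} computed $c(G)$ for several families of graphs, and asked whether it can be determined efficiently for every rigid graph. Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho \cite{CGGKLS} later found a recursion for $c(G)$, and Clarke et al.\ \cite{Clarke} expressed it as a tropical intersection number. Neither gives a polynomial-time algorithm, but to our knowledge no hardness result has been proved. The NP-hardness theorems of Saxe \cite{Saxe} use algebraic relations among the lengths, so they do not apply to generic ones. There are upper bounds for $c(G)$ by mixed volumes \cite{ST} and by permanents \cite{BES}, and both kinds of quantity are hard to compute in general \cite{DGH,Valiant}. However, those bounds need not be attained.

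We show that computing $c(G)$ is $\sP$-complete; see Theorem \ref{thm:main}. We state our count in a form adapted from the \emph{lazy tournaments} of Gillespie, Griffin and Levinson \cite{GGL}. They enumerate the multidegrees of an embedding of $\Mbar_{0,n}$ by totally degenerate curves, which they organize by a knockout tournament in which each round eliminates one marked point. We give an analogous count with rigid bodies in place of marked points. Each round of our tournament locks two bodies together, and each complete tournament gives a degenerate realization; see Theorem \ref{thm:tournaments}. The rules differ from those of \cite{GGL}, and we do not use the theorems of that paper. We then show that counting these tournaments is as hard as computing a permanent.

Realization numbers have been studied from several other directions. These include extremal problems \cite{BS,GKT,SRAL}, graphs that are not minimally rigid \cite{DGSTW}, higher dimensions \cite{DG,DNS1}, random graphs \cite{DNS2} and parity \cite{DNS3}. On the sphere, they are given by multidegrees of $\Mbar_{0,2n}$ \cite{GGS}, namely by special cases of the cross-ratio degrees of \cite{BELL,Goldner,Silversmith}.

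\subsection{Tournaments and realization numbers}

We write $c^*(G)$ and $r^*(G)$ for the analogues of $c(G)$ and $r(G)$ on the sphere. All four numbers count realizations up to isometry, including reflections. Precise definitions are in Section \ref{sec:background}. Our main result is the following.

\begin{thm}\label{thm:main}
Let the input be a Laman graph $G$ with $n$ vertices.
\begin{enumerate}
\item Computing $c(G)$ is $\sP$-complete. Computing any one of $r(G)$, $c^*(G)$, $r^*(G)$ is $\sP$-hard.
\item If the counting exponential time hypothesis holds, then none of these four numbers can be computed in time $2^{o(n)}$.
\end{enumerate}
Both statements hold even for graphs whose degrees are bounded by an absolute constant.
\end{thm}

In particular, a polynomial-time algorithm for any of the four numbers would imply $\mathrm{P}=\mathrm{NP}$. The proof goes through the following combinatorial objects.

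\begin{definition}\label{def:tournament}
Let $X$ be a set of $N+1$ \defn{players}. A \defn{schedule} $S$ is a list of $N$ triples $(x_i,h_i,x_i')$ of distinct players, called \defn{rounds}. We call $h_i$ the \defn{host} of round $i$, and $x_i,x_i'$ its \defn{guests}. A \defn{tournament} on $S$ is played as follows. At the start, each player is a team of one. For $i=1,\dots,N$:
\begin{enumerate}
\item \textbf{Choose who plays.} Choose a pair from among $x_i,h_i,x_i'$ whose members are on different teams.
\item \textbf{Merge.} Combine these two teams into one, which advances.
\end{enumerate}
The round is \defn{lazy} if the chosen pair is $\{x_i,x_i'\}$, so that the host sits out. We write $\Tour(S)$ for the set of tournaments, and $\Tour_0(S)$ for the set of those with no lazy round.
\end{definition}

Equivalently, a tournament is a choice of one pair from each round such that the $N$ pairs are the edges of a spanning tree on $X$.

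In Definition \ref{def:graph} we associate a graph to a schedule equipped with a \emph{good layout}. The graph has one rigid body for each player, and the layout says how the bodies are hinged together. For each round there is one more edge, which closes a four-bar linkage with the three bodies of that round.

\begin{thm}\label{thm:tournaments}
Let $G$ be the graph of a schedule $S$ with a good layout. If $G$ has $n$ vertices and $S$ has $N$ rounds, then
\[
r(G)=c(G)=2^{n-N-3}\,|\Tour(S)|,\qquad r^*(G)=c^*(G)=2^{n-3}\,|\Tour_0(S)|.
\]
Moreover, $G$ is a Laman graph if and only if $\Tour(S)\neq\emptyset$.
\end{thm}

\begin{remark}
In \cite{GGL}, a round of a tournament corresponds to a forgetting map. Here it corresponds to an equation that fixes the angle between two teams of bodies, which allows one rotation variable to be forgotten. The tournament points of \cite{GGL} need not be cut out by any one choice of hyperplanes. Ours are simple real solutions for one choice of edge lengths, and this is why we obtain $r(G)$ as well as $c(G)$.
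\end{remark}

A suitable choice of schedule turns realization numbers into permanents.

\begin{thm}\label{thm:permanent}
Given a square $0/1$ matrix $A$ with $\per(A)>0$, one can construct in polynomial time an integer $e$ and a Laman graph $G$ of bounded degree such that
\[
r^*(G)=c^*(G)=2^e\per(A),\qquad r(G)=c(G),\qquad \bigl|\,2^{-e}c(G)-\per(A)\bigr|<\tfrac12 .
\]
\end{thm}

Finally, write $c_d$ and $r_d$ for the realization numbers in $d$-dimensional space. For $d=1$ the minimally rigid graphs are the trees, and both numbers equal $2^{n-2}$. Every other dimension is hard.

\begin{corollary}\label{cor:higher}
For each fixed $d\ge2$, computing $c_d$ or $r_d$ of a minimally $d$-rigid graph with $n$ vertices is $\sP$-hard. Computing cross-ratio degrees on $\Mbar_{0,n}$ is $\sP$-complete. Under the counting exponential time hypothesis, none of these problems can be solved in time $2^{o(n)}$.
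\end{corollary}

Section \ref{sec:background} collects the facts we need about realizations, mixed volumes and counting complexity. We construct the graph of a schedule and prove Theorem \ref{thm:tournaments} in Section \ref{sec:proof}. Section \ref{sec:permanents} relates tournaments to permanents and proves Theorems \ref{thm:permanent} and \ref{thm:main}. Corollary \ref{cor:higher} is proved in Section \ref{sec:higher}.

\section{Background}\label{sec:background}

\subsection{Realizations in the plane and on the sphere}

The \defn{plane} is $\CC^2$, and the \defn{sphere} is $\{p\in\CC^3:p\cdot p=1\}$, where the dot product is bilinear. On both we use the squared distance $\delta(p,q)=(p-q)\cdot(p-q)$. The isometry groups are $\CC^2\rtimes O(2,\CC)$ and $O(3,\CC)$, and an isometry is \defn{direct} if its determinant is $1$.

The direct isometries act transitively. The stabilizer of a point is the group $SO(2,\CC)\cong\CC^*$ of rotations about it. The rotation with parameter $t$ has matrix entries that are linear combinations of $t^{-1},1,t$. For a real point, we take $t=e^{\ii\theta}$ to be the counterclockwise rotation by $\theta$.

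Let $G=(V,E)$ be a graph and let $\lambda\in\CC^E$. A \defn{realization} is a map $v\mapsto p_v$ from $V$ to the plane or the sphere such that $\delta(p_v,p_w)=\lambda_{vw}$ for every edge $vw$. A \defn{shape} is a realization up to direct isometry. We say $\lambda$ is \defn{generic} if its entries are algebraically independent over $\QQ$. Every nonempty open subset of $\RR^E$ contains a generic point.

Suppose that $G$ has $n$ vertices and $2n-3$ edges. An edge of generic length can be moved to a standard position by a unique direct isometry, and a dimension count then shows that a generic $\lambda$ has finitely many shapes. We let $c(G)$ be the number of realizations in the plane up to isometry, which is the same for all generic $\lambda$. We let $r(G)$ be the maximum, over real generic $\lambda$, of the number of real realizations up to isometry. The numbers $c^*(G)$ and $r^*(G)$ are defined in the same way on the sphere. By \cite{Laman,PG}, $G$ is a Laman graph if and only if $c(G)>0$; see \cite[Section 2]{Clarke}.

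A \defn{$0$-extension} of a graph adds a new vertex and joins it to two old ones. The next fact is standard \cite{BS,JO}.

\begin{lemma}\label{lem:shapes}
Let $B$ be a graph with $k$ vertices that is built from one edge by $0$-extensions. For generic $\lambda$, it has at most $2^{k-2}$ shapes, in the plane or on the sphere.
\end{lemma}

\begin{proof}
Put the first edge in standard position. At each stage the graph has $j$ vertices and $2j-3$ edges for some $j$, so it has finitely many shapes. Once the old vertices are placed, the conditions on the new vertex are equivalent to one quadratic equation together with linear equations. A finite solution set of such a system has at most two points.
\end{proof}

Call a real $\lambda$ \defn{regular} for such a graph $B$ if two conditions hold. First, the first edge can be placed with real ends that are neither equal nor (on the sphere) antipodal. Second, however the old vertices have been placed, the two real circles on which the new vertex must lie cross transversally in two points. In this case $B$ has $2^{k-2}$ real shapes, and they vary smoothly with $\lambda$ in a neighborhood.

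\subsection{Mixed volumes}

We normalize the mixed volume of $N$ polytopes in $\RR^N$ by $\mathrm{MV}(P,\dots,P)=N!\,\mathrm{Vol}(P)$. It is invariant under translations and additive in each argument under Minkowski sum. For segments with direction vectors $w_1,\dots,w_N$, it equals $|\det(w_1,\dots,w_N)|$.

\begin{thm}[Bernstein \cite{Bernstein}]\label{thm:bernstein}
Let $f_1,\dots,f_N$ be Laurent polynomials in $N$ variables, and suppose that the exponents of $f_i$ lie in a lattice polytope $P_i$. Then the $f_i$ have at most $\mathrm{MV}(P_1,\dots,P_N)$ isolated common zeros in $(\CC^*)^N$.
\end{thm}

\subsection{Counting complexity}

A function is in $\sP$ if it counts certificates of polynomial size that can be checked in polynomial time. It is \defn{$\sP$-hard} if every function in $\sP$ can be computed in polynomial time using it as an oracle, and \defn{$\sP$-complete} if both hold. The \defn{counting exponential time hypothesis} \cite{DHMTW} says that, for some $\epsilon>0$, the satisfying assignments of a 3-CNF formula in $k$ variables cannot be counted in time $O(2^{\epsilon k})$.

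The \defn{permanent} $\per(A)$ of a square $0/1$ matrix is the number of perfect matchings in the bipartite graph that joins a row to a column when their common entry is $1$.

\begin{thm}[Valiant \cite{Valiant}, Curticapean \cite{Curticapean}]\label{thm:valiant}
Computing the permanent of a $0/1$ matrix is $\sP$-complete. Under the counting exponential time hypothesis, it cannot be done in time $2^{o(s)}$, where $s$ is the number of nonzero entries.
\end{thm}

Whether $\per(A)>0$ can be decided in polynomial time, so both statements remain true for matrices with positive permanent.

\section{Tournaments and the proof of Theorem \ref{thm:tournaments}}\label{sec:proof}

This section is devoted to the tournament formula, which we recall.

\begin{TourThm}
Let $G$ be the graph of a schedule $S$ with a good layout. If $G$ has $n$ vertices and $S$ has $N$ rounds, then
\[
r(G)=c(G)=2^{n-N-3}\,|\Tour(S)|,\qquad r^*(G)=c^*(G)=2^{n-3}\,|\Tour_0(S)|.
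\]
Moreover, $G$ is a Laman graph if and only if $\Tour(S)\neq\emptyset$.
\end{TourThm}

The three outcomes of a round come from a classical fact about linkages (see \cite{KM}).

\begin{example}\label{ex:rhombus}
For complex numbers $z_1,z_2,z_3$ of modulus $1$, we have
\begin{equation}\label{eq:rhombus}
|z_1+z_2+z_3|^2-1=\frac{(z_1+z_2)(z_2+z_3)(z_1+z_3)}{z_1z_2z_3}.
\end{equation}
Thus a path of three unit bars closes up to a rhombus exactly when two of its bars point in opposite directions. Either one of the outer bars folds onto the middle bar, or the outer bars turn together as in a parallelogram. The last case is the lazy one.
\end{example}

\subsection{The graph of a schedule}

\begin{definition}
A \defn{layout} of a schedule is a tree whose vertices are the players and a set $Y$ of \defn{hinges}, such that every edge joins a player to a hinge, and in every round each guest has a common neighbor with the host. We write $y_i$ for the common neighbor of $x_i$ and $h_i$, and $y_i'$ for that of $x_i'$ and $h_i$.

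Suppose that $y_i\ne y_i'$ for all $i$. For a player $x$, let $H_x$ be the simple graph on the hinges adjacent to $x$ whose edges are the pairs $y_iy_i'$ with $h_i=x$. The layout is \defn{good} if, in addition, each $H_x$ has a set $D_x$ of pairwise nonadjacent vertices of degree two such that $H_x-D_x$ is a forest.
\end{definition}

\begin{definition}\label{def:graph}
Given a good layout, we build the \defn{body} $B_x$ of a player $x$ as follows.
\begin{enumerate}
\item \textbf{Start} with an edge between two new vertices.
\item \textbf{Add the forest.} Add the vertices of $H_x-D_x$ one at a time, in an order in which each has at most one earlier neighbor in $H_x$. Join each to that neighbor, if there is one, and then to the most recent other vertices until it has degree two.
\item \textbf{Add the other hinges.} Join each vertex of $D_x$ to its two neighbors in $H_x$. The graph built so far is the \defn{core} of $x$. It contains $H_x$.
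\item \textbf{Add the handles.} For each $i$ with $x_i=x$, add a new vertex $a_i$. Join it to $y_i$, and to one of the two vertices to which $y_i$ was joined in Step 2 or 3. For each $i$ with $x_i'=x$, add a vertex $a_i'$ at $y_i'$ in the same way.
\end{enumerate}
The \defn{graph of the schedule} is the union $G$ of the bodies and the $N$ edges $a_ia_i'$. The choices in the construction may be made arbitrarily.
\end{definition}

Each body is built from an edge by $0$-extensions. Since the layout is a tree, two bodies share at most one vertex, and $\sum_{y\in Y}(\deg y-1)=N$, where degrees are taken in the layout. If $B_x$ has $k_x$ vertices, it follows that $\sum_x k_x=n+N$. Therefore
\begin{equation}\label{eq:counts}
|E(G)|=N+\sum_x(2k_x-3)=2n-3,\qquad \sum_x(k_x-2)=n-N-2.
\end{equation}

\subsection{Equations for the rotations}

As is usual in kinematics \cite{Wampler}, we use one rotation variable for each body. Fix $\lambda$, either generic or regular for every body, and fix a shape for each body. An \defn{assembly} is a placement of the vertices of $G$ that gives each body its shape, with no condition on the edges $a_ia_i'$. Assemblies exist because the layout is a tree. Fix one of them, $p$, as a reference, and let $\rho_y(t)$ be the rotation about $p_y$ with parameter $t$. Choose a root player $o$.

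\begin{lemma}[Torus Lemma]\label{lem:torus}
Assemblies up to direct isometry are in bijection with the points $t\in(\CC^*)^X$ with $t_o=1$. The edge $a_ia_i'$ has its prescribed length if and only if $f_i(t)=0$, where
\[
f_i=\delta\bigl(\rho_{y_i}(u)\,p_{a_i},\ \rho_{y_i'}(u')\,p_{a_i'}\bigr)-\lambda_{a_ia_i'},\qquad u=\frac{t_{x_i}}{t_{h_i}},\quad u'=\frac{t_{x_i'}}{t_{h_i}}.
\]
If $p$ is real and $|t_x|=1$ for all $x$, then the corresponding assembly is real.
\end{lemma}

\begin{proof}
No nontrivial direct isometry fixes the first edge of a body. So an assembly is obtained from $p$ by applying a unique direct isometry $g_x$ to each body $B_x$, and we may normalize $g_o=1$. The only condition is that $g_h^{-1}g_x$ fixes $p_y$ whenever $x$ and $h$ share a hinge $y$.

For $x\ne o$, let $x,y,z$ be the first three vertices on the path from $x$ to $o$ in the layout. The condition says that $g_z^{-1}g_x$ is a rotation about $p_y$ for each such $x$. Define $t_x$ recursively by $g_x=g_z\rho_y(t_x/t_z)$. This gives the bijection, and also the last claim.

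If $x$ and $h$ share the hinge $y$, then either one is the parent of the other, or they have a common parent across $y$. In both cases $g_h^{-1}g_x=\rho_y(t_x/t_h)$. Applying $g_{h_i}^{-1}$ to both ends of $a_ia_i'$ now gives the formula for $f_i$.
\end{proof}

\begin{prop}\label{prop:upper}
For generic $\lambda$, the graph $G$ has at most $2^{n-N-2}|\Tour(S)|$ shapes in the plane, and at most $2^{n-2}|\Tour_0(S)|$ shapes on the sphere.
\end{prop}

\begin{proof}
By Lemma \ref{lem:shapes} and \eqref{eq:counts}, there are at most $2^{n-N-2}$ ways to choose shapes for the bodies. Fix one. Since $G$ has finitely many shapes, every solution of $f_1=\dots=f_N=0$ is isolated, and we bound their number by Theorem \ref{thm:bernstein}.

Let $\mathbf e_x$, for $x\ne o$, be the standard basis of $\RR^N$, and put $\mathbf e_o=0$. Write $[x,z]$ for the segment from $\mathbf e_x$ to $\mathbf e_z$. The mixed volume of $N$ such segments is the absolute determinant of a reduced incidence matrix. It is $1$ if the corresponding pairs form a spanning tree on $X$, and $0$ otherwise.

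\textbf{Case 1: the plane.} Use the coordinates $(\xi+\ii\eta,\xi-\ii\eta)$ for the point $(\xi,\eta)$. The squared length of a vector is the product of its two coordinates, and a rotation multiplies them by $t$ and $t^{-1}$. Splitting the vector from $a_i$ to $a_i'$ along the path $a_i,y_i,y_i',a_i'$ gives
\[
f_i=(\mu u+\kappa+\mu'u')\,(\tilde\mu/u+\tilde\kappa+\tilde\mu'/u')-\lambda_{a_ia_i'}
\]
for some constants $\mu,\kappa,\mu',\tilde\mu,\tilde\kappa,\tilde\mu'$. Only the monomials $1$, $u^{\pm1}$, $(u')^{\pm1}$ and $(u/u')^{\pm1}$ can occur. The convex hull of their exponents is a translate of the hexagon
\[
[x_i,h_i]+[h_i,x_i']+[x_i,x_i'].
\]
By additivity, the mixed volume of these $N$ hexagons is $|\Tour(S)|$.

\textbf{Case 2: the sphere.} Here $\delta(q,q')=2-2q\cdot q'$, so $u$ and $u'$ each occur in $f_i$ with exponents in $\{-1,0,1\}$. The exponents of $f_i$ therefore lie in a translate of $2[x_i,h_i]+2[h_i,x_i']$. The mixed volume of these parallelograms is $2^N|\Tour_0(S)|$.
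\end{proof}

\subsection{Degenerate edge lengths}

We next choose real lengths for which every $f_i$ splits into binomials. We start with the cores.

\begin{lemma}[Core Lemma]\label{lem:core}
In the plane, every core has a regular choice of lengths. On the sphere, the core of $x$ has a regular choice of lengths for which the two ends of every edge of $H_x$ are orthogonal.
\end{lemma}

\begin{proof}
We choose the lengths one vertex at a time. At each stage there are finitely many real shapes.

\textbf{Case 1: the plane.} We maintain that the vertices have distinct positions in every shape. Give the first edge length $1$. Give both edges at a new vertex the same length $R$, where $R$ exceeds all distances in all shapes so far. The two circles cross transversally in two points. These points are at distance $R$ from an old vertex, so they differ from all old vertices.

\textbf{Case 2: the sphere.} During Steps 1 and 2 we maintain that no two vertices are equal or antipodal in any shape. Make the ends of the first edge orthogonal. Suppose that $v$ is joined in Step 2 to $w$ and $w'$, where $w$ is its earlier neighbor in $H_x$ if it has one. We require
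\[
p_v\cdot p_w=0,\qquad p_v\cdot p_{w'}=\epsilon.
\]
Since $p_w$ and $p_{w'}$ are linearly independent, these circles cross transversally in two points when $\epsilon$ is small. Choose such an $\epsilon$ different from $\pm\,p_z\cdot p_{w'}$ for every old vertex $z$ in every shape. Then $p_v\neq\pm p_z$, as required.

The two neighbors of a vertex of $D_x$ were both added in Step 2, so they are linearly independent. We may therefore make that vertex orthogonal to both.
\end{proof}

Fix lengths on the cores as in Lemma \ref{lem:core}, and choose angles $\alpha_i,\alpha_i'\in(0,\pi)$ for each round. Give the edges $a_iy_i$, $a_i'y_i'$ and $a_ia_i'$ the same length as $y_iy_i'$. Choose the length of the remaining edge at $a_i$ so that the triangle created in Step 4 has angle $\alpha_i$ at $y_i$, and do likewise for $a_i'$ with $\alpha_i'$. We call the result the \defn{degenerate lengths}. They are regular for every body.

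A choice of real shapes for the bodies now consists of a shape for each core and a sign for each handle. The sign says on which side of its base edge the handle lies. For each such choice, we take a real reference assembly in which the positions of the cores do not depend on the angles.

\begin{definition}
A \defn{lock} for round $i$ on a pair of players $\{x,z\}$ is a function $t_x/t_z-\gamma$, where
\[
\gamma=\gamma_0\,e^{\ii(j\alpha_i+j'\alpha_i')}
\]
for integers $(j,j')\neq(0,0)$ and a number $\gamma_0$ of modulus $1$ that does not depend on any of the angles.
\end{definition}

\begin{lemma}[Rhombus Lemma]\label{lem:rhombus}
For the degenerate lengths, the restriction of $f_i$ to the real torus $|t_x|=1$ is a nowhere vanishing smooth function times a product of locks for round $i$.
\begin{enumerate}
\item In the plane, there is one lock on each of the three pairs in $\{x_i,h_i,x_i'\}$.
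\item On the sphere, there are two locks on $\{x_i,h_i\}$ and two on $\{h_i,x_i'\}$. Two locks on the same pair have no common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Identify the real plane with $\CC$, and let $\ell$ be the length of $y_iy_i'$. In the reference assembly, the three steps of the path $a_i,y_i,y_i',a_i'$ are $\ell\mu$, $\ell\kappa$ and $\ell\mu'$, with $|\mu|=|\kappa|=|\mu'|=1$. Here $\kappa$ does not depend on the angles, while $\mu$ and $\mu'$ are constants times $e^{\pm\ii\alpha_i}$ and $e^{\pm\ii\alpha_i'}$. By \eqref{eq:rhombus},
\[
f_i=\ell^2\,\frac{(\mu u+\kappa)(\kappa+\mu'u')(\mu u+\mu'u')}{\mu\kappa\mu'\,uu'}.
\]
This has the stated form, because $u/u'=t_{x_i}/t_{x_i'}$.

2. The vectors $q=p_{y_i}$ and $q'=p_{y_i'}$ are orthonormal, and each handle is orthogonal to its hinge. The two rotated handles are therefore
\[
\cos\theta\;q'+\sin\theta\;(q\times q')\qquad\text{and}\qquad \cos\theta'\;q+\sin\theta'\;(q'\times q),
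\]
where $e^{\ii\theta}=\mu u$ and $e^{\ii\theta'}=\mu'u'$. Again $\mu$ and $\mu'$ are constants of modulus $1$ times $e^{\pm\ii\alpha_i}$ and $e^{\pm\ii\alpha_i'}$. Since $\lambda_{a_ia_i'}=2$, we get
\[
f_i=2\sin\theta\sin\theta'=-\frac{(\mu u-1)(\mu u+1)(\mu'u'-1)(\mu'u'+1)}{2\mu\mu'\,uu'}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
For all $\lambda$ in some nonempty open subset of $\RR^E$, the graph $G$ has at least $2^{n-N-2}|\Tour(S)|$ real shapes in the plane. The same holds on the sphere with $2^{n-2}|\Tour_0(S)|$ in place of this number.
\end{prop}

\begin{proof}
Start with the degenerate lengths, and fix one of the $2^{n-N-2}$ choices of real shapes for the bodies. A \emph{selection} is a choice of one lock from each $f_i$ such that the $N$ pairs form a spanning tree on $X$. By the Rhombus Lemma, there are $|\Tour(S)|$ selections in the plane and $2^N|\Tour_0(S)|$ on the sphere. Solving along the tree, we see that the locks of a selection have a unique common zero $t$ with $t_o=1$. It lies on the real torus.

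We claim that, for almost all angles, no unselected lock vanishes at $t$. Consider an unselected lock of $f_i$. If it is on the same pair as the selected lock of $f_i$, the claim is part of the Rhombus Lemma. Otherwise, the path in the spanning tree between its two players must use the pair of some round $k\ne i$. If the lock vanishes at $t$, then the product of the numbers $\gamma^{\pm1}$ around the resulting cycle is $1$. Exactly one lock on this cycle belongs to round $k$, so the product is a nonconstant analytic function of $(\alpha_k,\alpha_k')$. It equals $1$ only on a set of angles of measure zero, which proves the claim.

There are finitely many choices of shapes, selections and locks, so we can fix angles for which the claim holds for all of them. Different selections then give different solutions of $f_1=\dots=f_N=0$. Write $t_x=e^{\ii\theta_x}$. At such a solution, $df_i$ is a nonzero multiple of $d\theta_x-d\theta_z$, where $\{x,z\}$ is the pair selected in round $i$. These $N$ differentials are linearly independent, since the pairs form a tree.

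The degenerate lengths are regular for every body. So the shapes of the bodies, the reference assemblies and the real functions $f_i$ can all be continued smoothly to nearby real $\lambda$. By the implicit function theorem, the solutions persist and stay distinct. By the Torus Lemma, they give distinct real shapes of $G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tournaments}}

\begin{proof}[Proof of Theorem \ref{thm:tournaments}]
In either geometry, take a generic $\lambda$ in the open set of Proposition \ref{prop:lower}. The graph $G$ contains a triangle, which is nondegenerate because $\lambda$ is generic. Hence no nontrivial isometry fixes a realization, and an isometry between two real realizations is real.

By Propositions \ref{prop:upper} and \ref{prop:lower}, all shapes of $G$ are real, and their number is $2^{n-N-2}|\Tour(S)|$ in the plane and $2^{n-2}|\Tour_0(S)|$ on the sphere. Each isometry class consists of exactly two shapes, which gives both formulas. The last statement holds because $G$ has $2n-3$ edges, so it is a Laman graph exactly when $c(G)>0$.
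\end{proof}

\begin{example}\label{ex:prism}
Let $X=\{0,1,2\}$, and let both rounds be $(1,0,2)$. The path $1,y,0,y',2$ is a good layout. A tournament is a sequence of two different pairs, so $|\Tour(S)|=6$ and $|\Tour_0(S)|=2$. The graph has $12$ vertices, and
\[
c(G)=2^6\cdot12,\qquad c^*(G)=2^6\cdot16.
\]
If we omit the six vertices from Step 1 and make each body a complete graph, we obtain the triangular prism. Its realization numbers are known to be $12$ and $16$ \cite{BS,GGS}, so each extra vertex has contributed a factor of $2$.
\end{example}

\section{Permanents}\label{sec:permanents}

We first write a permanent as a number of tournaments with no lazy round. We then lengthen the schedule in a way that makes the lazy rounds contribute very little.

\subsection{The schedule of a matrix}

Call a square $0/1$ matrix \defn{reduced} if its permanent is positive, every row has two or three $1$s, and every column has at most three.

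\begin{lemma}\label{lem:reduce}
A $0/1$ matrix with positive permanent and $s$ nonzero entries can be converted in polynomial time into a reduced matrix, possibly empty, with $O(s)$ rows and the same permanent.
\end{lemma}

\begin{proof}
We use the usual vertex splitting in the bipartite graph. Replace a vertex of degree at least four by a path $v,w,v'$, giving two of its edges to $v$ and the others to $v'$. In a perfect matching, $w$ is matched to one of $v,v'$, and the other uses an old edge. So the number of perfect matchings is unchanged. After $O(s)$ splittings, all degrees are at most three. Now repeatedly delete any row of degree one, together with its neighbor.
\end{proof}

\begin{definition}
Let $A$ be a nonempty reduced matrix. The players of the schedule $S(A)$ are a player $0$, the columns of $A$, and four further players $v_1,v_2,v_3,w$ for each row with three $1$s. A row with $1$s in two columns $j,j'$ contributes the round $(j,0,j')$. A row with $1$s in three columns $j_1,j_2,j_3$ contributes the five rounds
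\[
(v_1,0,j_1),\quad(v_2,0,j_2),\quad(v_3,0,j_3),\quad(v_1,v_2,w),\quad(v_1,v_3,w).
\]
The layout of $S(A)$ has a hinge adjacent to $0$ and $j$ for each column $j$, and a hinge adjacent to $0,v_1,v_2,v_3,w$ for each row with three $1$s.
\end{definition}

If $A$ has $k$ rows, of which $q$ have three $1$s, then there are $k+4q$ rounds and $k+4q+1$ players, as required.

\begin{prop}\label{prop:per}
We have $|\Tour_0(S(A))|=2^q\per(A)$.
\end{prop}

\begin{proof}
If no round is lazy, then each chosen pair is either $\{0,j\}$ for a column $j$, or lies in the set $\{0,v_1,v_2,v_3,w\}$ of some row. Any two of these sets meet only in $0$. So the pairs form a spanning tree if and only if each $\{0,j\}$ is chosen exactly once and the pairs in each five-element set form a spanning tree of that set.

Such a tree has four edges, so exactly one of the five rounds of that row picks a column. A row with two $1$s also picks exactly one column. A tournament in $\Tour_0(S(A))$ therefore determines a perfect matching of rows to columns.

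Conversely, fix a perfect matching, and consider a row with three $1$s that is matched to $j_l$. The two players $v_{l'}$ with $l'\ne l$ are paired with $0$. There are four choices for the last two rounds. The choice $v_1v_2,\,v_1v_3$ leaves $w$ isolated. The choices
\[
v_1v_2,\ v_3w;\qquad v_2w,\ v_1v_3;\qquad v_2w,\ v_3w
\]
all attach $w$, and they connect $v_1$ to $v_2$, $v_1$ to $v_3$, and $v_2$ to $v_3$ respectively. We get a spanning tree exactly when $v_l$ is one of the two players so connected. This happens for two of the three choices.
\end{proof}

\subsection{Subdividing the rounds}

\begin{definition}
Let $S$ be a schedule with a layout, and let $\bfm=(m_1,\dots,m_N)$ with every $m_i\ge2$. The \defn{subdivision} $S_\bfm$ is obtained by replacing round $i$ with the $m_i$ rounds
\[
(z_0,h_i,z_1),\ (z_1,h_i,z_2),\ \dots,\ (z_{m_i-1},h_i,z_{m_i}),
\]
where $z_0=x_i$, $z_{m_i}=x_i'$, and the other $z_j$ are new players. To the layout we add, for each new player, a new hinge adjacent to it and to $h_i$.
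\end{definition}

The layout of $S_\bfm$ is always good. Indeed, the rounds replacing round $i$ use consecutive hinges in a sequence $y_i,\eta_1,\dots,\eta_{m_i-1},y_i'$, where the $\eta_j$ are new, and consecutive hinges in this sequence are distinct. Let $D_x$ consist of those hinges $\eta_1$ that have degree two in $H_x$. They are pairwise nonadjacent. After they are deleted, only paths hanging from the old hinges remain, and these form a forest.

Define the \defn{laziness polynomial} of $S$ by
\[
F_S(\xi_1,\dots,\xi_N)=\sum_{T\in\Tour(S)}\ \prod_{i\text{ lazy in }T}\xi_i\prod_{i\text{ not lazy in }T}(1-\xi_i).
\]
Its value at the origin is $|\Tour_0(S)|$.

\begin{lemma}[Subdivision Lemma]\label{lem:subdivision}
We have $|\Tour_0(S_\bfm)|=|\Tour_0(S)|$ and
\[
|\Tour(S_\bfm)|=2^{m_1+\dots+m_N}\,F_S(2^{-m_1},\dots,2^{-m_N}).
\]
\end{lemma}

\begin{proof}
Consider the $m=m_i$ rounds that replace $(x,h,x')=(x_i,h_i,x_i')$. Say that the $j$th of them goes \emph{left} if its pair is $\{z_{j-1},h\}$, and \emph{right} if its pair is $\{h,z_j\}$.

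We claim that in a tournament these rounds do not go in both directions. If they do, there are rounds $j<k$ going in opposite directions, with only lazy rounds between them. The lazy rounds join the new players $z_j,\dots,z_{k-1}$ into a path. If $j$ goes left and $k$ goes right, this path is a connected component. If $j$ goes right and $k$ goes left, both of its ends are joined to $h$, which gives a cycle or a repeated pair. Neither can happen in a spanning tree.

Three cases remain. All $m$ rounds are lazy, in one way. Or a nonempty set of them go left and the rest are lazy, in $2^m-1$ ways. Or the same holds with right in place of left. In each case the $m$ pairs form a forest on $\{h,z_0,\dots,z_m\}$ with two components. One component contains $\{x,x'\}$, $\{x,h\}$ or $\{h,x'\}$ respectively, and the other contains the third of $x,h,x'$.

The new players occur in no other rounds. So the pairs chosen in $S_\bfm$ form a spanning tree if and only if we get a spanning tree on $X$ by replacing each such forest with the corresponding single pair. Thus a tournament $T$ on $S$ comes from $\prod(2^{m_i}-1)$ tournaments on $S_\bfm$, where the product is over the rounds of $T$ that are not lazy. This gives the second formula. If $T\in\Tour_0(S)$, then exactly one of these tournaments has no lazy round. Otherwise, none does. This gives the first.
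\end{proof}

\begin{corollary}\label{cor:formula}
Let $A$ be a nonempty reduced matrix, let $S=S(A)$, and let $G_\bfm$ be the graph of $S_\bfm$. Then $G_\bfm$ is a Laman graph with $n\le5\sum m_i+2$ vertices, its degrees are bounded by an absolute constant, and
\[
r(G_\bfm)=c(G_\bfm)=2^{n-3}F_S(2^{-m_1},\dots,2^{-m_N}),\qquad r^*(G_\bfm)=c^*(G_\bfm)=2^{n-3+q}\per(A).
\]
\end{corollary}

\begin{proof}
The formulas follow from Theorem \ref{thm:tournaments}, Proposition \ref{prop:per} and the Subdivision Lemma. Since $\per(A)>0$, the set $\Tour_0(S_\bfm)$ is nonempty, so $G_\bfm$ is a Laman graph.

Put $M=\sum m_i$. There are $2M$ handles and $2(M+1)$ vertices from Step 1. There are at most $M$ hinges, because each has degree at least two in the layout. This bounds $n$.

Each hinge lies in at most five bodies, and occurs at most seven times among the hinges $y_i,y_i'$ of the rounds of $S_\bfm$. The edges added in Step 2 that are not in $H_x$ join a vertex to one of its two immediate predecessors. So the cores have bounded degree. A handle adjacent to a core vertex is attached at that vertex or at one of its neighbors in the core, so there are boundedly many of these too. Finally, handles have degree three.
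\end{proof}

\begin{example}
If $A$ is the $2\times2$ matrix of $1$s, then $S(A)$ is the schedule of Example \ref{ex:prism}, and $F_S=2-2\xi_1\xi_2$. Hence $c(G_\bfm)/2^{n-3}=2-2^{1-m_1-m_2}$, which tends to $\per(A)=2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:permanent}]
By Lemma \ref{lem:reduce}, we may assume that $A$ is reduced. If it is empty, its permanent is $1$, and we take a triangle with $e=0$. Otherwise, let $S=S(A)$ have $N$ rounds. Take every $m_i$ equal to $m=3N+1$, and let $G=G_\bfm$ and $e=n-3+q$.

There are at most $3^N$ summands in the definition of $F_S$. Each changes by at most $N2^{-m}$ when all the variables move from $0$ to $2^{-m}$. Therefore
\[
\bigl|F_S(2^{-m},\dots,2^{-m})-2^q\per(A)\bigr|\le N\,3^N\,2^{-3N-1}<\tfrac12,
\]
and the theorem follows from Corollary \ref{cor:formula}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We still need to know that $c(G)$ is in $\sP$. This is implicit in \cite{Clarke}, and we include the short deduction.

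Let $G=(V,E)$ be a Laman graph with $n\ge3$ vertices. A chain $\mathcal F$ of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_k=E$ of its graphic matroid has $k\le n-1$ \defn{blocks} $F_j\setminus F_{j-1}$. Let $\sigma_{\mathcal F}\subset\RR^E/\RR(1,\dots,1)$ be the cone spanned by the indicator vectors of the $F_j$. Its linear span consists of the vectors that are constant on blocks. These cones, with weight one, form the \defn{Bergman fan} $\Sigma$. The main theorem of \cite{Clarke} states that $2c(G)$ is the stable intersection number of $\Sigma$ and $-\Sigma$.

\begin{lemma}\label{lem:membership}
The function $c$ on Laman graphs is in $\sP$.
\end{lemma}

\begin{proof}
Let $w\in\RR^E$ have the entries $2^1,\dots,2^{2n-3}$, and suppose that $w\in\sigma_{\mathcal F}+\sigma_{\mathcal F'}$. Let $\Gamma$ be the bipartite multigraph on the blocks of $\mathcal F$ and the blocks of $\mathcal F'$ in which each element of $E$ joins the two blocks containing it. The alternating sum of $w$ around a cycle of $\Gamma$ would vanish, which is impossible for distinct powers of $2$. So $\Gamma$ is a forest with $2n-3$ edges and at most $2n-2$ vertices. Hence both chains are maximal and $\Gamma$ is a tree.

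Solving along this tree, we can write any integer vector as a sum of two integer vectors that are constant on the blocks of $\mathcal F$ and of $\mathcal F'$ respectively. Thus $\Sigma$ and $w-\Sigma$ meet only in relative interiors of maximal cones, transversally, and with multiplicity one. The stable intersection number is unchanged by translation \cite[Section 3.6]{MS}. So $2c(G)$ is the number of ordered pairs of maximal chains with $w\in\sigma_{\mathcal F}+\sigma_{\mathcal F'}$.

In such a pair $\mathcal F\ne\mathcal F'$, since $\Gamma$ is connected. Therefore $c(G)$ is the number of unordered pairs. A pair can be checked in polynomial time by solving along $\Gamma$ and comparing the values on consecutive blocks.
\end{proof}

We now have everything needed for the main theorem.

\begin{MainThm}
Let the input be a Laman graph $G$ with $n$ vertices.
\begin{enumerate}
\item Computing $c(G)$ is $\sP$-complete. Computing any one of $r(G)$, $c^*(G)$, $r^*(G)$ is $\sP$-hard.
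\item If the counting exponential time hypothesis holds, then none of these four numbers can be computed in time $2^{o(n)}$.
\end{enumerate}
Both statements hold even for graphs whose degrees are bounded by an absolute constant.
\end{MainThm}

\begin{proof}
1. By Theorem \ref{thm:permanent}, a single value of any of the four functions determines $\per(A)$ after division by $2^e$ and rounding. Now apply Theorem \ref{thm:valiant} and Lemma \ref{lem:membership}.

2. Start with a matrix with $s$ nonzero entries and positive permanent, and let $A$ be its reduced form, which we may assume is nonempty. Then $S=S(A)$ has $N=O(s)$ rounds. By Theorem \ref{thm:valiant}, it suffices to show that a $2^{o(n)}$ algorithm for one of the four numbers would compute $\per(A)$ in time $2^{o(N)}$. For $c^*$ and $r^*$, this follows from Corollary \ref{cor:formula} with every $m_i=2$.

For $c$ and $r$, the graph of Theorem \ref{thm:permanent} has on the order of $N^2$ vertices, which is too many. We use instead the block interpolation method of Curticapean \cite{Curticapean}. Fix $k\ge1$, and divide the rounds into $b=\lceil N/k\rceil$ groups of size at most $k$. Setting the variables of $F_S$ equal within each group gives a polynomial in $b$ variables, of degree at most $k$ in each. By Corollary \ref{cor:formula}, its value at a point of the grid
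\[
\{2^{-2},2^{-3},\dots,2^{-k-2}\}^b
\]
is determined by $c(G)=r(G)$ for one Laman graph $G$ of bounded degree with at most $5(k+2)N+2$ vertices. Lagrange interpolation in each variable writes the value at the origin, which is $2^q\per(A)$, as an explicit linear combination of these $(k+1)^b$ values.

For fixed $k$, the total time is $(k+1)^{\lceil N/k\rceil}\,2^{o(N)}$. Run this procedure for $k=1,\dots,N$ in parallel, and stop when the first one finishes. Since $\log(k+1)/k\to0$, this takes time $2^{o(N)}$.
\end{proof}

\section{Higher dimensions and cross-ratio degrees}\label{sec:higher}

Both parts of Corollary \ref{cor:higher} come from the spherical case. For a graph with $n\ge d+1$ vertices and $dn-\binom{d+1}2$ edges, define $c_d$ and $r_d$ as in Section \ref{sec:background}, with $\CC^d$ in place of the plane. The graph is \defn{minimally $d$-rigid} if $c_d>0$.

Let $G$ be a Laman graph with $n\ge3$ vertices, and let $d\ge3$. Form $G^{(d)}$ by adding a complete graph on $d-2$ new vertices and joining each of them to every vertex of $G$. It has $n+d-2$ vertices and $d(n+d-2)-\binom{d+1}2$ edges. The complex case of the next lemma is due to Dewar and Grasegger \cite{DG}. We give a proof that covers the real case too.

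\begin{lemma}[Cone Lemma]\label{lem:cone}
We have $c_d(G^{(d)})=c^*(G)$ and $r_d(G^{(d)})=r^*(G)$.
\end{lemma}

\begin{proof}
For generic lengths, the new vertices form a nondegenerate simplex. Move it to a standard position in which it spans $\CC^{d-3}\times\{0\}$. The isometries that fix it are the elements of $O(3,\CC)$, acting on the last three coordinates.

Write the position of a vertex $v$ of $G$ as $(l_v,q_v)\in\CC^{d-3}\times\CC^3$. Prescribing its distances to the simplex is equivalent to prescribing $l_v$ and $q_v\cdot q_v$. Fix a square root $s_v$ of the latter. Prescribing the length of an edge $vw$ of $G$ is then equivalent to prescribing $\lambda^*_{vw}=\delta(q_v/s_v,q_w/s_w)$. So the realizations of $G^{(d)}$ correspond, up to isometry, to the spherical realizations of $G$ with lengths $\lambda^*$.

Consider the list consisting of the lengths of the simplex, the coordinates of the $l_v$, the $s_v$, and $\lambda^*$. It has as many entries as $G^{(d)}$ has edges, and it generates a field with the same algebraic closure as the lengths of $G^{(d)}$. Hence one list is generic if and only if the other is. This proves the first equality.

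If $G^{(d)}$ has a real realization, then the simplex and all entries of the list are real, and the correspondence preserves reality. Conversely, any real generic $\lambda^*$ extends to a real generic list with a real simplex. This proves the second equality.
\end{proof}

Given four-element subsets $I_1,\dots,I_{n-3}$ of $\{1,\dots,n\}$, their \defn{cross-ratio degree} \cite{Silversmith} is the degree of the product of forgetting maps
\[
\Mbar_{0,n}\longrightarrow\prod_j\Mbar_{0,I_j}\cong(\mathbb P^1)^{n-3}.
\]
Silversmith bounded it above by a number of perfect matchings. We use two other known facts.

First, let $G=(V,E)$ be a Laman graph, and take two marked points $v,v'$ for each $v\in V$. The cross-ratio degree of the sets $\{v,v',w,w'\}$, for $vw\in E$, is the number $2c^*(G)$ of spherical shapes of $G$ \cite{GGS}.

Second, cross-ratio degrees satisfy a positive recursion \cite{GGS,Goldner}; see \cite[Theorem B]{BELL}. For $n=3$ the degree is $1$. For $n\ge4$ it is a sum over the partitions $P\sqcup Q$ of the marked points that put two specified elements of $I_1$ in $P$ and the other two in $Q$. Each summand is either zero or the product of two cross-ratio degrees on $|P|+1$ and $|Q|+1$ points. Which case occurs, and the two smaller instances, can be read off in polynomial time.

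\begin{proof}[Proof of Corollary \ref{cor:higher}]
The case $d=2$ is Theorem \ref{thm:main}. The graphs $G$ used in its proof have $c^*(G)>0$, so $G^{(d)}$ is minimally $d$-rigid for $d\ge3$ by the Cone Lemma. That lemma and the first fact above reduce the computation of $c^*(G)$ or $r^*(G)$ to each of the remaining problems, with at most a linear increase in $n$. So both lower bounds follow from Theorem \ref{thm:main}.

By the second fact, a cross-ratio degree is the number of ways to carry the recursion down to instances with three points. Each way is described by $n-3$ partitions and can be checked in polynomial time. Hence cross-ratio degrees are in $\sP$.
\end{proof}

\end{document}
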